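# A finiteness theorem for weak $n$-categories given by generators and relations, Serre's theorem and Thompson's groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the size of the $Hom$ objects in a higher category given by finitely many generators and relations. For groupoids the basic result is Serre's: if a finite complex has finite fundamental group, then its loop space is of finite type and its homotopy groups are finitely generated. We would like to know whether this survives when the arrows are not invertible. The usual proof does not apply, since there is no universal cover to pass to.

A small example shows what is involved. Take the $(\infty,1)$-category with one object, one generating arrow $x$ and one equivalence $xx\simeq x$. Its homotopy category has two arrows, but the component of $x$ in the endomorphism space is the classifying space of Thompson's group $F$ [GS, FL]. Any general theorem must therefore contain the fact that $F$ is of type $F_\infty$.

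We prove the general theorem for all $n$, with a converse (Theorem 7.1):

> *An $(\infty,n)$-category whose homotopy $n$-category is finite is of finite type if and only if its spaces of $n$-morphisms are of finite type.*

It comes from a sharper statement which lowers $n$ by one (Theorem 3.1): a weak $n$-category with finitely many objects and $1$-morphisms, up to equivalence, is finitely presented if and only if its $Hom$ $(n-1)$-categories are finitely presented.

Our strategy is to isolate the cause of infiniteness, which is the free composition of $1$-morphisms. We first form the category $A$ presented by the multiplication table of the $1$-morphisms, with no coherence imposed. Its $Hom$ spaces are controlled by an argument of Farley. Everything else can be adjoined to $A$ without creating new $1$-morphisms. The main lemma (3.2) implies that a long word in the adjoined cells has no effect in low degrees. The free construction over $A$ therefore stops, and a bar resolution gives both directions of the theorem.

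One consequence is Serre's theorem for higher categories (7.2). Another is that, when there are finitely many objects, finite presentability does not depend on whether one remembers a monoidal, braided or symmetric structure (8.1). This transfers finiteness properties from groups resembling $F$ to their braided and symmetric versions (8.3).

Here is the closest earlier work that I know.

— For spaces the results are those of Serre [Se] and Wall [W]. Simpson [S2] computes the loop space of a simply connected complex by imposing the Segal condition step by step.

— Brown and Geoghegan [BG] proved that $F$ is of type $F_\infty$. Farley [F1] proved this for the diagram groups of any finite presentation of a finite semigroup; see also Guba and Sapir [GS]. That is the case $n=1$ of the direct implication, for presentations with no cells beyond the relations. Our §5 is his argument.

— Symmetric and braided cases have been obtained by studying descending links in suitable complexes: see Brown [B], Farley [F2], Bux, Fluch, Marschler, Witzel and Zaremsky [BFMWZ], and Thumann [T]. Thumann treats all three kinds of operad groups, under combinatorial finiteness hypotheses on the operad.

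— Guiraud and Malbos [GM] showed that for strict higher categories a finite convergent presentation need not have finite derivation type. Galatius, Kupers and Randal-Williams [GKR] compare $E_k$-cells for different $k$ in a graded setting.

— The surjective and faithful maps of §4 go back to Baez and Shulman [BS], and are developed for $(\infty,n)$-categories in [LMRSW]. We prove the estimate we need, without claiming it as new.

To my knowledge the finiteness question had been answered only in special cases like these. I do not know a place where it is printed as a general conjecture. The foundations we use without proof are listed in §2 and in §8.

## 2. Preliminaries

All limits and colimits are $\infty$-categorical. Fix $m\geq 0$. Let $V_0$ be the $\infty$-category of $m$-truncated spaces, and let $V_n$ be the $\infty$-category of (complete) categories enriched in $V_{n-1}$ [GH]. Its objects are the weak $(n+m)$-categories whose cells above dimension $n$ are invertible. For $m=0$ they are the weak $n$-categories. *Finitely presented* means compact in $V_n$.

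For $X\in V_{n-1}$, let $\Sigma X\in V_n$ have two objects $0,1$ and $Hom(0,1)=X$. A map $\Sigma X\to C$ is a pair of objects $x,y$ together with a map $X\to C(x,y)$. The functor $\Sigma$ preserves pushouts. To include $n=0$ we put $V_{-1}=V_0$, take $C(x,y)$ to be the path space, and take $\Sigma$ to be the truncated unreduced suspension.

For $f:X\to X'$ and $g:Y\to Y'$ we write
$$f\,\square\, g:\ (X'\times Y)\sqcup_{X\times Y}(X\times Y')\longrightarrow X'\times Y'.$$

We use five known facts.

**(P1)** $V_n$ is presentable and cartesian closed. The space of objects and the $Hom$ objects commute with filtered colimits. The essentially surjective and the fully faithful maps form an orthogonal factorization system, and fully faithful maps are monomorphisms. The internal $Hom$ is due to Simpson [S1] for $m=0$; for the general case see [R, GH, H].

**(P2)** For $n\geq1$ there is a natural equivalence
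$$\Sigma X\times\Sigma Y\ \simeq\ (\Sigma X\vee\Sigma Y)\sqcup_{\Sigma(X\times Y)}(\Sigma Y\vee\Sigma X),$$
where $\vee$ glues the object $1$ of the first term to the object $0$ of the second [R, §§4–5]. This is the division of a square into two triangles, as in [S1, §5].

**(P3)** Let $n\geq 1$ and let $O$ be a finite set. Give $W=V_{n-1}^{O\times O}$ the matrix product
$$(X\otimes Y)(x,z)=\coprod_y X(x,y)\times Y(y,z),$$
and let $Alg$ be the $\infty$-category of associative algebras in $W$. The forgetful functor $U:Alg\to W$ is conservative, preserves sifted colimits and has a left adjoint $T$ [L, §§3.1–3.2]. The functor $(V_n)_{O/}\to Alg$ which takes the matrix of $Hom$ objects has a fully faithful left adjoint, namely completion. The image of this left adjoint consists of the essentially surjective maps $O\to C$ [GH, §5].

**(P4)** Let $A\in Alg$, and let $f:X\to Y$ and $X\to UA$ be maps in $W$. Then $U(A\sqcup_{TX}TY)$ is the colimit of a sequence $UA=P_0\to P_1\to\cdots$. The map $P_{k-1}\to P_k$ is a pushout of the corner map of the $k$-cube with vertices
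$$UA\otimes Z_1\otimes UA\otimes\cdots\otimes Z_k\otimes UA,\qquad Z_i\in\{X,Y\}.$$
This is the filtration of Schwede and Shipley ([SS1, proof of 6.2]; see [SS2, §6] for several objects). To apply it here, present $V_{n-1}$ by Rezk's cartesian model category, in which every object is cofibrant. By [H], represent $A$ by a cofibrant enriched category and $f$ by a cofibration. All the colimits involved are then homotopy colimits.

**(P5)** A space dominated by a complex with finite $r$-skeleton is equivalent to such a complex. If this holds for every $r$, the space is of *finite type*, that is, equivalent to a complex with finitely many cells in each dimension [W, Theorem A]. Consequently an $m$-truncated space is compact in $V_0$ exactly when it has a model with finite $(m+1)$-skeleton.

We will use some elementary properties of compact objects. They are closed under finite colimits and retracts. If $K$ is compact in a compactly generated $\infty$-category, an object under $K$ is compact exactly when its underlying object is. Thus, by (P1) and (P3), if $O\to C$ is essentially surjective then $C$ is compact in $V_n$ exactly when its matrix is compact in $Alg$.

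By (P1), the point is compact and $\Sigma$ preserves compact objects. The cells $D_a=\Sigma^a(*)$, $a\leq n$, detect equivalences. So $V_n$ is compactly generated, and its compact objects are obtained from the cells by finite colimits and retracts.

Finally, *a product of two compact objects is compact*. Since products preserve colimits in each variable, it suffices to treat $D_a\times D_b$. This is trivial if $a$ or $b$ is zero, and otherwise follows from (P2) by induction on $n$.

## 3. The finiteness theorem

**Theorem 3.1** *Let $n\geq1$ and $C\in V_n$. Suppose that $C$ and each of the $C(x,y)$ have finitely many equivalence classes of objects. Then $C$ is finitely presented in $V_n$ if and only if every $C(x,y)$ is finitely presented in $V_{n-1}$.*

Nothing is assumed about the number of $2$-morphisms. The hypothesis on $1$-morphisms cannot be removed, since a finitely presented $C(x,y)$ has finitely many classes of objects.

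*Some lemmas*

We state the three ingredients here and prove them in §§4–6.

**Lemma 3.2** *Let $f_1,\dots,f_k$ be essentially surjective maps in $V_n$, with $k\geq 1$, and let $Z\in V_n$. Then $Z\times(f_1\square\cdots\square f_k)$ is essentially surjective. If $k\geq n+m+2$ it is an equivalence.*

In the other two lemmas we use the notation of (P3). A map of matrices is called *surjective* if each entry is essentially surjective.

**Lemma 3.3** *Suppose that each entry of $B\in Alg$ has finitely many classes of objects. Then there is a surjective map of algebras $A\to B$ such that $A$ is compact in $Alg$ and $UA$ is compact in $W$.*

For an algebra $A$, the functor $U:Alg_{A/}\to W_{UA/}$ has the left adjoint
$$F(X)=A\sqcup_{TUA}TX.$$
Say that an object $UA\to X$ of $W_{UA/}$ is *small* if the map is surjective and $X$ is compact in $W$.

**Lemma 3.4** *If $UA$ is compact and $X$ is small, then $UF(X)$ is small.*

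## 4. Surjectivity and products

Define classes $R_j$ of maps in $V_n$ as follows. $R_0$ consists of the equivalences. A map is in $R_{j+1}$ if all the maps it induces on $Hom$ objects are in $R_j$. Thus $R_j\subset R_{j+1}$, and $R_1$ consists of the fully faithful maps.

Let $S_j$ be the class of maps left orthogonal to $R_j$. Then $S_0$ contains all maps and $S_1$ consists of the essentially surjective ones.

**Lemma 4.1**

*(a) If $p\in R_{j+1}$, its diagonal $\Delta p$ is in $R_j$.*

*(b) $R_{j+1}$ is the right orthogonal of $\{\Sigma h: h\in S_j\}$. In particular $\Sigma S_j\subset S_{j+1}$, and each $R_j$ is the right orthogonal of $S_j$.*

*(c) Every map of $V_n$ is in $R_{n+m+2}$. Hence $S_{n+m+2}$ consists of equivalences, and the mapping spaces of $V_n$ are $(n+m)$-truncated.*

*Proof:* For $j=0$, (a) says that fully faithful maps are monomorphisms. In general, the maps induced by $\Delta p$ on $Hom$ objects are the diagonals of those induced by $p$, so (a) follows by induction.

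By the universal property of $\Sigma$, the map $\Sigma h$ is orthogonal to $p$ exactly when $h$ is orthogonal to all the maps induced by $p$ on $Hom$ objects. Since $R_0$ is the right orthogonal of $S_0$, we get (b) by induction on $j$.

The $Hom$ objects iterated $n+m+2$ times are contractible, which gives the first statement of (c). A map in $S_{n+m+2}$ is then orthogonal to itself, hence invertible. By (a), the $(n+m+2)$-fold diagonal of any $C\to *$ is invertible, so every object is $(n+m)$-truncated. ///

**Lemma 4.2** *If $f\in S_i$ and $g\in S_j$, then $f\square g\in S_{i+j}$.*

*Proof:* Let $\langle g,p\rangle$ denote the pullback corner map formed with the internal $Hom$. Then $f\square g$ is orthogonal to $p$ if and only if $f$ is orthogonal to $\langle g,p\rangle$. For fixed $g$, the lemma therefore says that $\langle g,p\rangle\in R_i$ whenever $p\in R_{i+j}$. This may be tested with $f$ in any class whose right orthogonal is $R_i$. The same applies to the other variable, so we may take both $f$ and $g$ in such test classes.

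We argue by induction on $n$. In $V_0$, the class $R_i$ consists of the $(i-2)$-truncated maps. It is tested by the truncation of the map from the $(i-1)$-sphere to the point. The assertion follows because the join of an $(i-1)$-sphere and a $(j-1)$-sphere is an $(i+j-1)$-sphere.

Let $n\geq1$. For $i\geq1$ we use the test class of 4.1(b). For $i=0$ we use the test class of $R_1$ together with $\emptyset\to *$. This last map is the unit for $\square$, and the classes $S_i$ decrease with $i$. So it is enough to treat
$$f=\Sigma f',\quad g=\Sigma g',\qquad f'\in S_{i-1},\quad g'\in S_{j-1},\quad i,j\geq1.$$

Form the corner map at $(f',g')$ of each of the three functors on the right of (P2). The functor $\Sigma X\vee\Sigma Y$ is a pushout of functors depending on at most one variable, so its corner map $e_1$ is an equivalence. The corner map $e_2$ of $\Sigma Y\vee\Sigma X$ is an equivalence for the same reason. The corner map of the middle term is $h=\Sigma(f'\square g')$. It lies in $S_{i+j-1}$, by induction and 4.1(b). Thus $f\square g$ is the pushout of
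$$e_1\longleftarrow h\longrightarrow e_2$$
in the $\infty$-category of arrows.

Fix $p:E\to E'$ in $R_{i+j}$. For an arrow $u:K\to K'$ consider
$$\lambda_u: Map(K',E)\longrightarrow Map(K,E)\times_{Map(K,E')}Map(K',E').$$
The map $\lambda_{f\square g}$ is the pullback of $\lambda_{e_1}$ and $\lambda_{e_2}$ over $\lambda_h$, and the first two are equivalences. The diagonal of $\lambda_h$ is the corresponding map for $h$ and $\Delta p$. It is an equivalence because $\Delta p\in R_{i+j-1}$. So $\lambda_h$ is a monomorphism of spaces.

A fiber product is unchanged when its base is enlarged by a monomorphism. Hence $\lambda_{f\square g}$ is an equivalence, as required. ///

*Proof of 3.2:* Multiplication by $Z$ is the operation $(\emptyset\to Z)\,\square\,-$, and $\emptyset\to Z$ is in $S_0$. By 4.2 the map in question is in $S_k\subset S_1$. Now apply 4.1(c). ///

We record another consequence of 4.1(c).

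**Corollary 4.3** *In $W$ and in $Alg$, the realization of a simplicial object with compact terms is compact.*

*Proof:* The mapping spaces are $(n+m)$-truncated; for $Alg$ use its embedding in $(V_n)_{O/}$. The totalization of a cosimplicial $(n+m)$-truncated space agrees with a fixed finite stage of the totalization tower. It therefore commutes with filtered colimits. ///

## 5. The multiplication table

*Proof of 3.3:* For each $x,y\in O$, choose a representative of each class of objects of $B(x,y)$. These representatives are the edges of a finite directed graph on $O$. For each composable pair of edges $s,t$, let $s*t$ be the representative of their composite, and choose an equivalence from the composite to $s*t$.

Let $A'$ be the category enriched in spaces, with object set $O$, freely generated by these edges and by one path $[s|t]$ from $st$ to $s*t$ for each composable pair. Let $A$ be its image under the functor from spaces to $V_{n-1}$ which preserves colimits and sends the point to the point. This functor also preserves finite products.

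The algebra $A$ is a finite colimit of free algebras on compact matrices, so it is compact. Our choices give a surjective map $A\to B$. It remains to show that $UA$ is compact.

By (P4), applied in spaces, $K=A'(x,y)$ is built from cubes. Its $k$-cubes are the composable words in the letters $s$ and $[s|t]$ which have $k$ letters of the second kind. Replacing every $[s|t]$ by $st$ gives the longest vertex of the cube. Let $K_\ell$ be the union of the cubes whose longest vertex has length at most $\ell$. This is a finite subcomplex.

Fix a vertex $w$ of length $\ell\geq1$. The cubes with longest vertex $w$ correspond to the sets of disjoint pairs of adjacent positions in $w$. The nonempty such sets are the simplices of the matching complex $M_\ell$ of a path with $\ell$ vertices.

Glue these cubes abstractly inside $[0,1]^{\ell-1}$, with $w$ at the origin. The result is the cone on the locus where some coordinate equals $1$, and that locus is homeomorphic to $M_\ell$. It is exactly the part which maps into $K_{\ell-1}$. Thus $K_\ell$ is obtained from $K_{\ell-1}$ by attaching finitely many cones on $M_\ell$.

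For $\ell\geq3$, the complex $M_\ell$ is the union of the stars of the first two edges of the path. Their intersection is $M_{\ell-3}$. Hence $M_\ell$ is equivalent to the unreduced suspension of $M_{\ell-3}$, and its connectivity tends to infinity with $\ell$.

It follows that, for large $\ell$, the inclusion $K_\ell\to K$ induces an equivalence on maps into every $(n+m)$-truncated space. By 4.1(c), $K_\ell$ and $K$ then have the same image in $V_{n-1}$. So $A(x,y)$ is a finite colimit of points, and it is compact. ///

## 6. Proofs of Lemma 3.4 and Theorem 3.1

*Proof of 3.4:* Apply (P4) to $f:UA\to X$. Each entry of the $k$-th corner map is a finite coproduct of maps
$$Z\times(f_1\square\cdots\square f_k),$$
where the $f_i$ are entries of $f$ and $Z$ is a finite product of entries of $UA$. The sources and targets of these maps are compact, so every $P_k$ is compact.

By 3.2, each $P_{k-1}\to P_k$ is surjective, and it is an equivalence for $k\geq n+m+1$. Thus $UF(X)\simeq P_{n+m}$ is small. ///

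*Proof of Theorem 3.1:* Choose a finite set $O$ mapping essentially surjectively to $C$, and let $B\in Alg$ be the matrix of $C$. We have to show that $B$ is compact if and only if $UB$ is compact.

Choose $A\to B$ as in 3.3. Let $\mathcal F\subset Alg_{A/}$ be the full subcategory of those $E$ for which $UE$ is small.

The functor $U:Alg_{A/}\to W_{UA/}$ is conservative and preserves realizations. So every $E$ under $A$ has a functorial bar resolution [L, §4.7.3]
$$E\simeq |F(X_\bullet E)|,\qquad X_qE=(UF)^qUE.$$
If $E\in\mathcal F$, then every $X_qE$ is small by 3.4.

*The objects of $\mathcal F$ are compact.* Each term $A\sqcup_{TUA}T(X_qE)$ of the resolution is a pushout of compact algebras. Hence $E$ is compact in $Alg$ by 4.3, and so also in $Alg_{A/}$. If $UB$ is compact then $B\in\mathcal F$, so this proves one direction of the theorem.

*The subcategory $\mathcal F$ is closed under finite colimits.* It contains the initial object $A$. Consider a diagram $E_1\leftarrow E_0\to E_2$ in $\mathcal F$. In each simplicial degree, the induced maps of resolutions are obtained by applying $F$. The pushout is therefore the realization of a simplicial algebra with terms
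$$F\big(X_qE_1\sqcup_{X_qE_0}X_qE_2\big).$$
A pushout of small objects is small, so $U$ of each term is small by 3.4. The realization of these small objects is compact by 4.3. It receives a surjection from $UA$, because the left class of a factorization system is closed under colimits. So the pushout is in $\mathcal F$.

*The algebra $B$ is a filtered colimit of objects of $\mathcal F$.* By the last two paragraphs, $\mathcal F_{/B}$ is essentially small and filtered. Let $B'$ be the colimit of its tautological diagram. Since the objects of $\mathcal F$ are compact, the map $B'\to B$ induces equivalences
$$Map_{A/}(E,B')\simeq Map_{A/}(E,B),\qquad E\in\mathcal F.$$

Take two objects $u,v$ of $A(x,y)$ and a compact $Z\in V_{n-2}$. Let $X$ be obtained from $UA$ by gluing $\Sigma Z$ to the entry $(x,y)$ along $u$ and $v$. Then $X$ is small, so $F(X)\in\mathcal F$, and
$$Map_{A/}(F(X),B)\simeq Map\big(Z,\ B(x,y)(u,v)\big).$$
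The same formula holds for $B'$. Compact objects detect equivalences, so $B'(x,y)\to B(x,y)$ is fully faithful on the objects coming from $A$. Both $A\to B'$ and $A\to B$ are surjective. Therefore $B'\to B$ is an equivalence.

Now suppose that $B$ is compact. It is then compact under $A$, so its identity factors through an object $E$ of $\mathcal F$. Hence $UB$ is a retract of the compact object $UE$. This proves the other direction. ///

## 7. The generalized Serre theorem

We now let $m$ vary. An $(\infty,n)$-category $C$ has a truncation $\tau_mC\in V_n$. It is obtained by truncating the *spaces of $n$-morphisms*, meaning the $n$-fold iterated $Hom$ objects.

Say that $C$ is *of finite type* if $\tau_mC$ is finitely presented for every $m$. For $n=0$ this is the usual notion, by (P5).

In particular, $C$ is of finite type if it has a presentation with finitely many $k$-cells for each $k$, where a $k$-cell is attached along $\Sigma^k(\emptyset\to *)$. Indeed, the truncation of this map lies in $S_k$. By 4.1(c), the cells of dimension at least $n+m+2$ have no effect on $\tau_mC$.

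We say that the homotopy $n$-category of $C$ is *finite* if $C$ and its iterated $Hom$ objects, up to depth $n$, each have finitely many classes of objects.

**Theorem 7.1** *Suppose that the homotopy $n$-category of $C$ is finite. Then $\tau_mC$ is finitely presented if and only if the $m$-truncation of each space of $n$-morphisms has a model with finite $(m+1)$-skeleton. Consequently $C$ is of finite type if and only if all its spaces of $n$-morphisms are of finite type.*

*Proof:* Apply 3.1 successively to $\tau_mC$ and to its iterated $Hom$ objects. After $n$ steps we arrive in $V_0$, where (P5) applies. ///

**Corollary 7.2** *Let $C$ be an $(\infty,n)$-category of finite type whose homotopy $n$-category is finite. Its spaces of $n$-morphisms have finitely presented fundamental groups and finitely generated integral homology groups. Each component with finite fundamental group has finitely generated homotopy groups.*

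*Proof:* These spaces are of finite type. For the last statement, apply [Se] to the universal cover of the component. ///

**Corollary 7.3** *Every finite weak $n$-category is of finite type as an $(\infty,n)$-category.*

*Proof:* Its spaces of $n$-morphisms are finite sets. ///

Even when $C$ has a finite presentation, its spaces of $n$-morphisms need not be finite complexes. The example of the introduction shows this, since $F$ has infinite cohomological dimension.

## 8. Monoidal structures and Thompson's groups

We use two more known facts.

The first is delooping [GH, §6.3]. For finite $k$, the functor $M\mapsto B^kM$ embeds the $E_k$-algebras of $V_n$ fully faithfully into the pointed objects of $V_{n+k}$. Its right adjoint is the $k$-fold endomorphism object. The category $B^kM$ has one class of objects, with endomorphism object $B^{k-1}M$.

The second is stabilization [L, 5.1.1.7]. Since $V_n$ has uniformly truncated mapping spaces, its $E_k$-algebras and its $E_\infty$-algebras agree for large $k$.

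**Theorem 8.1** *Let $1\leq k\leq\infty$, and let $M$ be an $E_k$-algebra in $V_n$ with finitely many classes of objects. Then $M$ is compact as an $E_k$-algebra if and only if it is compact in $V_n$.*

*Proof:* By stabilization we may suppose that $k$ is finite. The left adjoint $B^k$ is fully faithful, and its right adjoint preserves filtered colimits. So $M$ is compact as an algebra exactly when $B^kM$ is compact in $V_{n+k}$. Now apply 3.1 successively to $B^kM, B^{k-1}M,\dots,BM$. ///

For example, take a monoidal, braided or symmetric monoidal category with finitely many isomorphism classes of objects. It is finitely presented as such exactly when its underlying category is finitely presented.

Let $L_k$ be the left adjoint of the forgetful functor from $E_k$-spaces to $E_1$-spaces.

**Corollary 8.2** *Let $M$ be an $E_1$-space and $2\leq k\leq\infty$. If the underlying space of $\tau_mM$ is compact in $V_0$, so is that of $\tau_mL_kM$. In particular, if $M$ is of finite type as a space, so is $L_kM$.*

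*Proof:* The hypothesis implies that $\pi_0M$ is finite. By 8.1, $\tau_mM$ is a compact $E_1$-algebra in $V_0$. The forgetful functor preserves filtered colimits, so $\tau_mL_kM$ is a compact $E_k$-algebra in $V_0$.

Mapping into discrete commutative monoids shows that $\pi_0L_kM$ is the abelianization of $\pi_0M$. It is therefore finite, and 8.1 applies again. ///

*Operad groups*

Let $\mathcal O$ be a planar operad of sets, possibly coloured. For $k=1,2,\infty$, let $\mathcal O_k$ be the free monoidal, braided monoidal and symmetric monoidal category on $\mathcal O$. The fundamental groups of the classifying spaces $|\mathcal O_k|$ are the planar, braided and symmetric *operad groups* [T]. The components of these spaces are aspherical when the categories have a cancellative calculus of fractions, which is the setting of [T].

**Corollary 8.3** *Let $k=2$ or $\infty$, and let $2\leq r\leq\infty$. Suppose that $|\mathcal O_1|$ has finitely many components, and that the components of $|\mathcal O_1|$ and $|\mathcal O_k|$ are aspherical. If the planar operad groups are of type $F_r$, then so are the fundamental groups of $|\mathcal O_k|$.*

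*Proof:* Regard $\mathcal O$ as an $\infty$-operad over $E_1$, hence over $E_k$, and form its $E_k$-monoidal envelope [L, §2.2.4]. A mapping space in the envelope is a homotopy fiber of a map from a set to one of the spaces $E_k(q)$. For $k=1,2,\infty$ these spaces are $1$-truncated, so the envelope is an ordinary category. Its universal property identifies it with $\mathcal O_k$.

Let $N$ be an $E_k$-space. Both the $E_k$-maps $|\mathcal O_k|\to N$ and the $E_1$-maps $|\mathcal O_1|\to N$ classify $\mathcal O$-algebras in the monoidal $\infty$-groupoid $N$. Hence $|\mathcal O_k|\simeq L_k|\mathcal O_1|$.

For $m\geq1$, (P5) says that $BG$ is compact in $V_0$ exactly when $G$ is of type $F_{m+1}$. Apply 8.2 with $m=r-1$, or with every $m\geq 1$ if $r=\infty$. ///

The number of components is automatically finite if $\mathcal O$ has one colour and an operation of arity at least two. No finiteness assumption is made on the operations themselves. For the free operad on one binary operation, the corollary deduces from the theorem for $F$ that Thompson's group $V$ and its braided version are of type $F_\infty$, recovering results of [B] and [BFMWZ].

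## References

[B] K. S. Brown, Finiteness properties of groups. *J. Pure Appl. Algebra* 44 (1987).

[BFMWZ] K.-U. Bux, M. Fluch, M. Marschler, S. Witzel, M. Zaremsky, The braided Thompson's groups are of type $F_\infty$. *J. reine angew. Math.* 718 (2016).

[BG] K. S. Brown, R. Geoghegan, An infinite-dimensional torsion-free $FP_\infty$ group. *Invent. Math.* 77 (1984).

[BS] J. Baez, M. Shulman, Lectures on $n$-categories and cohomology. In *Towards higher categories*, Springer (2010).

[F1] D. Farley, Finiteness and CAT(0) properties of diagram groups. *Topology* 42 (2003).

[F2] D. Farley, Homological and finiteness properties of picture groups. *Trans. Amer. Math. Soc.* 357 (2005).

[FL] M. Fiore, T. Leinster, An abstract characterization of Thompson's group $F$. *Semigroup Forum* 80 (2010).

[GH] D. Gepner, R. Haugseng, Enriched $\infty$-categories via non-symmetric $\infty$-operads. *Adv. Math.* 279 (2015).

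[GKR] S. Galatius, A. Kupers, O. Randal-Williams, Cellular $E_k$-algebras. arXiv:1805.07184.

[GM] Y. Guiraud, P. Malbos, Higher-dimensional categories with finite derivation type. *Theory Appl. Categ.* 22 (2009).

[GS] V. Guba, M. Sapir, Diagram groups and directed 2-complexes: homotopy and homology. *J. Pure Appl. Algebra* 205 (2006).

[H] R. Haugseng, Rectification of enriched $\infty$-categories. *Algebr. Geom. Topol.* 15 (2015).

[L] J. Lurie, *Higher Algebra* (2017).

[LMRSW] Y. L. Liu, A. Mazel-Gee, D. Reutter, C. Stroppel, P. Wedrich, A braided monoidal $(\infty,2)$-category of Soergel bimodules. arXiv:2401.02956.

[R] C. Rezk, A cartesian presentation of weak $n$-categories. *Geom. Topol.* 14 (2010).

[S1] C. Simpson, A closed model structure for $n$-categories, internal $Hom$, $n$-stacks and generalized Seifert-Van Kampen. arXiv preprint (1997).

[S2] C. Simpson, Effective generalized Seifert-Van Kampen: how to calculate $\Omega X$. arXiv preprint (1997).

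[Se] J.-P. Serre, Homologie singulière des espaces fibrés. *Ann. of Math.* 54 (1951).

[SS1] S. Schwede, B. Shipley, Algebras and modules in monoidal model categories. *Proc. London Math. Soc.* 80 (2000).

[SS2] S. Schwede, B. Shipley, Equivalences of monoidal model categories. *Algebr. Geom. Topol.* 3 (2003).

[T] W. Thumann, Operad groups and their finiteness properties. *Adv. Math.* 307 (2017).

[W] C. T. C. Wall, Finiteness conditions for CW-complexes. *Ann. of Math.* 81 (1965).
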